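\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\cC}{\mathcal C}\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}\newcommand{\cF}{\mathcal F}\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}\newcommand{\fu}{\mathfrak u}\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}\newcommand{\fc}{\mathfrak c}
\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}\newcommand{\bs}{\mathbf s}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\TS}{\operatorname{TS}}
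\newcommand{\res}{\operatorname{res}}\newcommand{\cores}{\operatorname{cores}}
\newcommand{\ad}{\mathrm{ad}}

\title{Cohomology of $p$-adic Chevalley groups beyond the saturated range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group with connected centre and Coxeter number~$h$, over a $p$-adic field $K$ of ramification degree~$e$. We determine the mod~$p$ cohomology algebra of $G(\cO_K)$, and of every parahoric subgroup, whenever $p-1>e(h-1)$. This range contains groups to which Lazard's theory does not apply, and groups with $p$-torsion such as $\GL_{p-1}(\bZ_p)$. We also show that the bound cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}
Let $K/\bQ_p$ be an extension of degree $d=ef$, with ring of integers $\cO_K$, ramification degree $e$, and residue field $k$ of cardinality $q=p^f$. Let $G$ be a split connected reductive group over $\cO_K$ with root system $\Phi\neq\emptyset$, and let $I\subset G(\cO_K)$ be an Iwahori subgroup. Write $h$ for the largest Coxeter number of a component of $\Phi$. Dotto and Le Hung~\cite{DLH} proved that, if $e=1$ and $p>h+1$, then $G(\cO_K)$ and $I$ have the same cohomology with coefficients in $k$, and that it is an exterior algebra. Their starting point is that the pro-$p$ radical of $I$ is saturated in the sense of Lazard~\cite{Lazard} when $p-1>eh$.

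We allow $K$ to be ramified, and we go below Lazard's bound. As in~\cite{DLH}, $\Lambda_k(\Phi)$ is the exterior algebra with one generator of degree $2m+1$ for each exponent $m$ of $\Phi$, and $Z_1$ is the pro-$p$ Sylow subgroup of the group of $\cO_K$-points of the connected centre. Put $\tau:=[K(\mu_p):K]$.

\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] the centre of $G$ is a torus and $p-1>e(h-1)$;
\item[(b)] $p-1>eh$.
\end{enumerate}
Then restriction $H^*(P,k)\to H^*(I,k)$ is an isomorphism for every parahoric subgroup $P\supset I$, and there is an isomorphism of graded $k$-algebras
\[
H^*(I,k)\cong H^*(Z_1,k)\otimes\Lambda_k(\Phi)^{\otimes d}\otimes\bigl(k[c]\otimes\wedge(y)\bigr)^{\otimes s}.
\]
Here $\deg c=2\tau$, $\deg y=2\tau-1$, and $s$ is the number of components of $\Phi$ with Coxeter number $\tau$.
\end{thm}

Since $\tau\ge(p-1)/e$, we have $s=0$ in case~(b), which contains the theorem of~\cite{DLH}. For unramified $K$, the inequality in~(a) reads $p>h$. For instance, if $p$ is odd then
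\[
H^*(\GL_{p-1}(\bZ_p),\bF_p)\cong\bF_p[c_{2p-2}]\otimes\wedge(y_{2p-3},x_1,x_3,\dots,x_{2p-3}).
\]
Henn~\cite{Henn} had described this algebra in high degrees. Our second result shows that the bound in~(a) is optimal.

\begin{thm}\label{optimal}
Assume that $\Phi$ is irreducible and the centre of $G$ is a torus. The restriction $H^*(G(\cO_K),k)\to H^*(I,k)$ is not surjective in either of the following cases:
\begin{enumerate}
\item $p-1$ divides $e(h-1)$;
\item $p-1\le e(h-1)$, the type of $\Phi$ is $A$, $D$, $E_6$ or $E_7$, and $e\le 2p-2$ or $f=1$.
\end{enumerate}
\end{thm}

\begin{rk}
For $\GL_n$ with $n\ge2$, over an unramified or totally ramified field, the conclusion of Theorem~\ref{main} therefore holds if and only if $p-1>e(n-1)$. We expect it to fail whenever $p-1\le e(h-1)$, but we have proved this only in the cases listed above. The condition on the centre in~(a) is also needed, since $\SL_2(\bZ_3)$ surjects onto $\bZ/3$.
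\end{rk}

Here is an outline of the proof of Theorem~\ref{main}, for $G$ simple and $f=1$. Each affine simple root $\alpha_i$ gives a character of the pro-$p$ radical of $I$, with Bockstein $b_i$. If $\sum n_i\alpha_i$ is the null root, then $c=\prod b_i^{n_i}$ lies in $H^{2h}(I,k)$. Rather than $H^*(I,k)$ itself, we compute the cone of multiplication by $c$. It is built from $h$ cones of single classes $b_i$. In Section~\ref{filtrations} we show that, when $p-1>e(h-1)$, each of these is the abutment of a spectral sequence starting from the cohomology of a finite-dimensional nilpotent Lie algebra. The relevant Lie algebra cohomology is computed in Section~\ref{Lie}. In Section~\ref{Iwahori} we find that only the first and last cones contribute, and that $c$ is either zero or a nonzerodivisor.

\begin{rk}
The comparison of an upper bound from Lie algebra cohomology with a lower bound from characteristic zero is taken from~\cite{DLH}. In characteristic zero, the results of Section~\ref{Lie} belong to the strong Macdonald theory of Fishel--Grojnowski--Teleman~\cite{FGT} and Slofstra~\cite{Slofstra}. Their method is analytic and gives no bound on $p$, so we include a proof in characteristic $p$. It uses the cocycles of~\cite{FGT}, and a factorization property modelled on~\cite{Teleman}. The spectral sequence of Section~\ref{filtrations} is a variant of those of May~\cite{May} and Ravenel~\cite{Ravenel}, with a filtration that depends on the embedding of $k$.
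\end{rk}

\section{Background.}
Until Section~\ref{reductive}, $G$ is simple and adjoint of rank $r$, with split maximal torus $T$, and $p-1>e(h-1)$. In particular $p>h$. We write $I=T(k)\ltimes\Gamma$ with $\Gamma$ pro-$p$; the group $\Gamma$ is the same for the simply connected cover. We fix a uniformizer $\varpi$ and put $N:=dr$. The index $j$ runs through $\bZ/f$, and a superscript $(j)$ denotes a Frobenius twist.

\subsection{Roots.}
Let $Q$ be the root lattice, $\theta$ the highest root, and $m_1\le\dots\le m_r=h-1$ the exponents. The affine simple roots are $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_r$, and $\delta=\sum n_i\alpha_i$ with $\sum n_i=h$. The finite part of an affine weight $a$ is $\bar a$. In the simply laced case all roots count as short. For every weight $\mu$ we have (see~\cite[V.6.2]{Bourbaki})
\begin{equation}\label{Coxeter}
\sum\nolimits_{\alpha\in\Phi,\ \langle\mu,\alpha^\vee\rangle>0}\langle\mu,\alpha^\vee\rangle\alpha=h\mu .
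\end{equation}
Hence, if $\gamma$ is short, the roots $\alpha$ with $\langle\alpha,\gamma^\vee\rangle>0$ add up to $(h-1)\gamma$. Let $\Pi$ be the set of weights of $\wedge(\fg^{\oplus e})$. For all $\nu\in\Pi$ and $\gamma\in\Phi$,
\begin{equation}\label{bound}
\langle\nu,\gamma^\vee\rangle\le2e(h-1)\le2p-4 .
\end{equation}
A nonzero $\mu\in Q$ is not minuscule, so $\langle\mu,\gamma^\vee\rangle\ge2$ for some short root $\gamma$. We will also use that, for elements $\lambda_j$ of a lattice $X$,
\begin{equation}\label{digits}
\sum\nolimits_{j=0}^{f-1}p^j\lambda_j\in(q-1)X\ \Longrightarrow\ \lambda_j=p\mu_{j+1}-\mu_j\text{ with }\mu_j:=\tfrac1{q-1}\sum\nolimits_{i=0}^{f-1}p^i\lambda_{j+i}\in X.
\end{equation}

A \emph{chain} is a sequence of indices $i_1,\dots,i_h$ whose partial sums $\beta_s:=\alpha_{i_1}+\dots+\alpha_{i_s}$ have the following properties: $\beta_h=\delta$, the $\beta_s$ with $0<s<h$ are short real roots, and $\langle\beta_{s-1},\alpha_{i_s}^\vee\rangle=-1$ for $1<s<h$. Every short simple root $\alpha_l$ ends a chain. Indeed, a short positive real root $\beta<\delta$ is either simple or has $\langle\beta,\alpha_i^\vee\rangle=1$ for some $i$, so we can descend from $\delta-\alpha_l$. The reverse of a chain is a chain, and
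\begin{equation}\label{signs}
\langle\alpha_{i_s},\beta_s^\vee\rangle>0>\langle\alpha_{i_{s+1}},\beta_s^\vee\rangle\qquad(0<s<h).
\end{equation}

\subsection{Group cohomology.}
This subsection holds for all $p$, and for every split group with root system $\Phi$. If $P$ is a compact open subgroup of a split reductive group of rank $r$ over $K$, then $H^*(P,\bQ_p)$ is the cohomology of its Lie algebra~\cite{Lazard,CW}. Thus
\begin{equation}\label{rational}
\dim_kH^*(P,k)\ge\dim_{\bQ_p}H^*(P,\bQ_p)=2^{dr}.
\end{equation}

Let $\gamma$ be a short root, and let $MU$ be the parabolic subgroup defined by $\gamma^\vee$. Put $t=\gamma^\vee(\varpi)$ and $\Gamma^\pm=\Gamma\cap t^{\pm1}\Gamma t^{\mp1}$. The Hecke operator $\mathsf U=\cores_{\Gamma^+}\circ\, t_*\circ\res_{\Gamma^-}$ acts on $H^*(\Gamma,k)$. The \emph{ordinary part} is the largest subspace on which $\mathsf U$ is invertible.

\begin{lemma}\label{ordinary}
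Up to a shift, the ordinary part is isomorphic as a $T(k)$-module to $H^*(\Gamma\cap M,k)\otimes(N_{k/\bF_p}\circ\gamma)^{-e(h-1)}$.
\end{lemma}
\begin{proof}
This is a standard argument of Hida theory; compare~\cite{Emerton}. The groups $\Gamma\cap t^{-n}\Gamma t^n$ decrease to $(\Gamma\cap M)\ltimes U_0$, where $U_0=\Gamma\cap U$. On their cohomology $\mathsf U^n$ factors through $H^*(\Gamma,k)$, so we may replace $\Gamma$ by this semidirect product. Then $\mathsf U$ acts on the Hochschild--Serre spectral sequence through $H^*(U_0,k)$. The group $U_0$ satisfies Poincar\'e duality and $\bigcap t^nU_0t^{-n}=1$. So $\mathsf U$ is invertible in the top degree and nilpotent in the others. The character of $T(k)$ in the top degree is the stated one, by~\eqref{Coxeter}.
\end{proof}

\section{Graded Lie algebras.}\label{Lie}
In this section we work over $\bF=\bar k$, and we replace $G$ by its simply connected cover. Let $JX$ be the scheme of arcs $X(\bF[[v]])$. Rescaling $v$ defines the \emph{loop degree}. Let $\bI\subset JG$ be the Iwahori subgroup, and $\bP_i\supset\bI$ the minimal parahoric attached to $\alpha_i$. Write $\bI^+$ for the pro-unipotent radical of $\bI$, and $\fu\supset\fu_i$ for the Lie algebras of the radicals of $\bI$ and $\bP_i$. Put
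\[
\bar\fg:=\fu/v^e\fu,\qquad\bar\fg_i:=\fu/v^e\fu_i .
\]
Every root of $G$ occurs $e$ times in $\bar\fg$, and $\bar\fg_i$ has one more basis vector, of weight $\alpha_i+e\delta$. We write $\eta_i$ for the degree one class dual to the $\alpha_i$-root vector, for the groups and Lie algebras alike.

\begin{thm}\label{Lie theorem}
If $\alpha_i$ is short, then $H^*(\bar\fg,\bF)^T$ and $H^*(\bar\fg_i,\bF)^T$ are isomorphic to $\Lambda_\bF(\Phi)^{\otimes e}$ as graded algebras.
\end{thm}

\subsection{Demazure vanishing.}
If $Y$ is a $\bP_i$-module and $\langle\mu,\alpha_i^\vee\rangle=1$, then $H^*(\bI,Y\otimes\mu)=0$ by~\cite[II.5.4]{Jantzen}. Apply this after tensoring $Y$ with a two-dimensional representation of the Levi quotient. We find that $\eta_i:H^*(\bI,Y)\to H^{*+1}(\bI,Y\otimes\alpha_i)$ is an isomorphism. The Lie algebra analogue is as follows.

\begin{lemma}\label{Lie Demazure}
No weight $\beta$ with $\langle\beta,\alpha_i^\vee\rangle=-1$ occurs in $H^*(\bar\fg_i,\bF)$. Multiplication by $\eta_i$ identifies the part of weight $0$ with the part of weight $-\bar\alpha_i$.
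\end{lemma}
\begin{proof}
The Levi quotient of $\bP_i$ acts on $Y=H^*(\fu_i/v^e\fu_i,\bF)$, with $\SL_2$-weights at most $2p-4$ by~\eqref{bound}. If an $\SL_2$-module has weights at most $2p-3$, the raising operator is a bijection from weight $-1$ to weight $1$. Indeed, by Steinberg's tensor product theorem, only composition factors of highest weight less than $p$ contain these weights. Now apply the Hochschild--Serre spectral sequence to $Y$, and to its tensor product with a two-dimensional representation.
\end{proof}

\begin{lemma}\label{trivial}
We have $H^*(\bI,\bF)=\bF$.
\end{lemma}
\begin{proof}
By Kempf's theorem we may replace $\bI$ by $JG$. The stack $\mathcal B$ of $G$-bundles on $\mathbb P^1$ is the quotient of the affine Grassmannian at $\infty$ by the ind-group $G[v]$~\cite{DS}. The Grassmannian is a union of Schubert varieties with $R\Gamma(\cO)=\bF$~\cite{Faltings}. So $H^*(\mathcal B,\cO)$ is computed by the complex $\cO(G[v]^\bullet)$. Its part of a given loop degree is a direct summand, and agrees with that of $\cO(JG^\bullet)$.

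It thus suffices to see that $H^*(\mathcal B,\cO)=H^*(G,\bF)=\bF$. The smooth stack $\mathcal B$ is stratified by the classifying stacks of the groups $\operatorname{Aut}(\mathcal E_\lambda)$, for $\lambda$ a dominant cocharacter, and $BG$ is the open stratum. If $\lambda\ne0$, the normal space $H^1(\mathbb P^1,\ad\,\mathcal E_\lambda)$ is nonzero and has negative $\lambda$-weights. The functions on the unipotent radical of $\operatorname{Aut}(\mathcal E_\lambda)$ have nonpositive weights. Since $\lambda$ is central in the Levi factor, the local cohomology along this stratum vanishes.
\end{proof}

Let $\mathcal U$ be the graded dual of $\cO(\bI^+)$. For a $\mathcal U$-module $Y$ with a compatible grading by $T$-weights, put $H_*(Y):=\operatorname{Tor}_*^{\mathcal U}(\bF,Y)^T$. Let $\rho$ be the affine Weyl vector, and write $w\cdot\lambda=w(\lambda+\rho)-\rho$.

\begin{lemma}\label{devissage}
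Let $Y_1$ be a finite-dimensional graded $\bI$-module.
\begin{enumerate}
\item $H_*(Y_1)$ is finite-dimensional.
\item Let $Y_2$ be a finite-dimensional module on which the action extends to the distribution algebra of each $\bP_i$. Then $H_*(Y_1\otimes Y_2)\to H_*(Y_1)\otimes H_*(Y_2)$ is an isomorphism.
\item Let $\lambda$ be a weight of the exterior algebra on the negative affine root spaces. Then $H_*(\lambda)$ vanishes in positive loop degree. In loop degree zero it vanishes unless $\lambda=w\cdot0$, in which case it is a line in homological degree $\ell(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $Y$ is a finite-dimensional $\bP_i$-module and $\langle\mu,\alpha_i^\vee\rangle=-1$. Then $Y\otimes\mu$ and $Y\otimes Y_2\otimes\mu$ have no homology. This follows from the Hochschild--Serre spectral sequence for the radical of $\bP_i$, and Demazure vanishing for the Levi quotient.

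Let $\lambda$ be a character with $\bar\lambda\ne0$. Since it has level zero, $\langle\lambda,\alpha_i^\vee\rangle<0$ for some $i$. Taking for $Y$ a Weyl module, we obtain a module $Y\otimes\mu$ as above with weights $\lambda,\lambda+\alpha_i,\dots,s_i\cdot\lambda$. All but the first have shorter finite part than $\lambda$. By induction on $|\bar\lambda|$, parts (1) and (2) reduce to $Y_1=\bF$, which is Lemma~\ref{trivial}.

The function $\kappa(\lambda)=|\lambda+\rho|^2-|\rho|^2$ takes the same value at the two ends of this string, and smaller values in between. Also $\kappa(m\delta)=2h^\vee m$. The same induction shows that $H_*(\lambda)$ lives in loop degree at most $\kappa(\lambda)/2h^\vee$. If $\kappa(\lambda)=0$, its part of loop degree zero is that of $H_{*-1}(s_i\cdot\lambda)$, or zero when $s_i\cdot\lambda=\lambda$. The weights in (3) satisfy $\kappa(\lambda)\le0$~\cite{GL}, and (3) follows.
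\end{proof}

\subsection{Arcs.}
Let $P_1,\dots,P_r$ be generators of $\cO(\fc):=\cO(\fg)^G$, with $\deg P_i=m_i+1$. For $x\in J\fg$ and $g\in JG$, write
\[
P_i(x)=\sum\nolimits_{n\ge0}c_{i,n}v^n,\qquad\langle dP_i(x),v\,\partial_vg\cdot g^{-1}\rangle=\sum\nolimits_{n\ge1}\xi_{i,n}v^n .
\]
The $c_{i,n}$ are invariants and the $\xi_{i,n}$ are $1$-cocycles. We obtain a map
\[
\Omega:=\bF[c_{i,n}]\otimes\wedge(\xi_{i,n})\longrightarrow V:=H^*(JG,\cO(J\fg))=H^*(\bI,\cO(J\fg)).
\]
We write $V^m_n$ for the part of cohomological degree $m$ and \emph{polynomial degree} $n$ in $x$, and similarly for $\Omega$.

\begin{lemma}\label{Hartogs}
The map $\Omega\to V$ is injective. It is bijective in cohomological degree at most one, and in loop degree at most one.
\end{lemma}
\begin{proof}
Let $\Delta$ be the discriminant of $x(0)$. Inverting $\Delta$ restricts us to regular semisimple arcs, so
\[
V[\Delta^{-1}]=\bigl(\cO(J\ft)[\Delta^{-1}]\otimes H^*(JT,\bF)\bigr)^W .
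\]
The Hopf algebra of functions on $1+v\bF[[v]]$ is the self-dual ring of symmetric functions. Hence $H^*(JT,\bF)$ is the exterior algebra on the coefficients of $v\,\partial_vg\cdot g^{-1}$. The $dP_i$ form a basis of $\ft^\vee$ at regular points, so $\Omega[\Delta^{-1}]\cong V[\Delta^{-1}]$. This gives injectivity.

The arcs with $x(0)$ regular have complement of codimension three. They form a homogeneous space over $J\fc$, with the Kostant section and a flat stabilizer~\cite{Riche}. By Hartogs' theorem, $V^0=\cO(J\fc)$, and $V^1$ embeds in the functions on the stabilizer. In particular $V^1$ is torsion-free. To prove $V^1=\Omega^1$, it is now enough to show that the $\xi_{i,n}$ are linearly independent on the stabilizer of a general arc with $\Delta=0$.

Such an arc is conjugate to $x_0(v)+X_\alpha+\lambda(v)X_{-\alpha}$, where $\alpha(x_0)=0$ and $\lambda$ has a simple zero. After adjoining $u=\sqrt\lambda$, it is conjugate to $x_0+u\alpha^\vee$. Its stabilizer contains the group of $g\in T(\bF[[u]])$ with $g(0)=1$ and $g(-u)=s_\alpha g(u)$. This is a direct factor of the group of all $g$ with $g(0)=1$, because $p$ is odd. So the coefficients of
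\[
v\,\partial_vg\cdot g^{-1}\in v\,\ft^{s_\alpha}[[v]]\oplus u\alpha^\vee\bF[[v]]
\]
are independent functions on it. The map $\ft/s_\alpha\to\fc$ is \'etale at $x_0(0)$, so the $dP_i$ identify this lattice with $(v\bF[[v]])^r$. The independence follows.

Finally, $V^m$ vanishes in loop degree at most one when $m\ge2$. This is because $\cO(\fg)$ and $\cO(\fg)\otimes\fg^\vee$ have good filtrations~\cite[II.4.21--22]{Jantzen}.
\end{proof}

\begin{pp}\label{arcs}
The map $\Omega_n\to V_n$ is bijective for $n<p^2$.
\end{pp}
\begin{proof}
We use induction on $n$, starting from Lemma~\ref{trivial}. Write $\TS^n$ for symmetric tensors. The spectrum of $R_n=\TS^n(\bF[v])$ is the space of effective divisors of degree $n$ on $\mathbb A^1$, and $S^n=\TS^n(\fg[v])$ is a finite free $R_n$-module. The graded dual of $V_n^m$ is $\cH_m:=H_m(S^n)$. It is computed by the bar complex $C_n$, which consists of graded free $R_n$-modules. By Lemma~\ref{devissage}(1), applied to the fibre at the origin, and Nakayama's lemma, $\cH_*$ is finite over $R_n$.

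The graded dual of $\Omega_n^m$ is
\[
\cF_m=\bigoplus\ \bigotimes\nolimits_i\TS^{a_i}(\bF[v])\otimes\wedge^{b_i}(v\bF[v]),
\]
where the sum is over the solutions of $\sum a_i(m_i+1)+b_im_i=n$ and $\sum b_i=m$. Each summand is free of rank one over $\bigotimes_iR_{a_i}\otimes R_{b_i}$. This ring is finite over $R_n$, through the map $(D_i,D_i')\mapsto\sum(m_i+1)D_i+m_iD_i'$ on divisors. The surjection $\cH_m\to\cF_m$ is $R_n$-linear, because the $P_i$ are homogeneous. We must show that its kernel $\cT_m$ is zero. By Lemma~\ref{Hartogs}, $\cT_0=\cT_1=0$, and $\cT_m$ vanishes in loop degree at most one.

\emph{Step 1: $\cT_m$ is supported on the line of divisors $n[z]$.} The support is invariant under translation of $v$. So consider a divisor $a[0]+D'$ with $0<a<n$ and $0\notin D'$. The ring $R'=R_a\otimes R_{n-a}$ is free over $R_n$, and the dual of the cup product is a map
\[
C_n\otimes_{R_n}R'\to C_a\otimes C_{n-a}.
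\]
Its fibre at $(a[0],D')$ is the map of Lemma~\ref{devissage}(2), for $Y_1$ a fibre of $S^a$ and $Y_2$ a fibre of $\TS^{n-a}(\fg[v,v^{-1}])$. So it is a quasi-isomorphism near that point. By induction $V_a\cdot V_{n-a}\subset\Omega_n$, so the induced map on homology kills $\cT_m$. This proves the claim. By translation invariance, $\cT_m$ also has no sections supported at the origin.

\emph{Step 2: local cohomology.} Write $H_0^a$ for local cohomology at the origin. The module $H_0^n(R_n)$ has the character of $\wedge^n(v^{-1}\bF[v^{-1}])$. Using a weight basis of $\fg$, we see that $H_0^n(S^n)$, the only local cohomology of $S^n$, has the character of $\wedge^n(v^{-1}\fg[v^{-1}])$. Its weights of the form $w\cdot0$ have multiplicity one~\cite{GL}. They are indexed by the minimal representatives of $W\backslash W_{\mathrm{aff}}$ of length $n$. By Bott's formula~\cite{Bott}, their number $B_n$ is the number of solutions of $\sum b_im_i=n$. Lemma~\ref{devissage}(3) now shows that, in nonnegative loop degree, $H_0^*(C_n)$ has dimension $B_n$ and lies in total degree zero.

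The same groups are the abutment of a spectral sequence starting from the $H^a_0(\cF_m)$ and $H_0^a(\cT_m)$, in total degree $a-m$. Its differentials increase $a$. In nonnegative loop degree, $\cF$ contributes one line for each summand with all $a_i=0$. These are $B_n$ lines, all in total degree zero, so none of them is hit. By Step~1, $\cT_m$ contributes only $H_0^1(\cT_m)$, in total degree $1-m<0$. These terms therefore survive, and so they vanish. Thus $H^1_0(\cT_m)$ lives in negative loop degree.

\emph{Step 3: conclusion.} Let $\nu=1$ if $p\nmid n$, and $\nu=p$ otherwise. Since $n<p^2$, the binomial coefficient $\binom n\nu$ is prime to $p$. So $\cT_m$ is free over the polynomial ring on the $\nu$-th elementary symmetric function. By Step~2 its generators have loop degree less than $\nu$, and we know that they have loop degree at least two. If $V_n/\Omega_n\ne0$, it follows that $\nu=p$, that the lowest loop degree $a$ of $V_n/\Omega_n$ satisfies $2\le a<p$, and that the loop degree $p$ does not occur.

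The vector fields $L_i$ ($i\ge-1$) on the formal disc act on $V_n$ and preserve $\Omega_n$, with $L_i$ lowering the loop degree by $i$. Let $x\ne0$ in $V_n/\Omega_n$ have loop degree $a$, and let $b$ be minimal with $L_{-1}^bx=0$. Then $1\le b\le p-a$. Applying $L_1$ and $L_2$ to this relation gives
\[
b(2a+b-1)\equiv0,\qquad b(b-1)(3a+b-2)\equiv0\pmod p .
\]
Hence $a\equiv0$ if $b=1$, and $a\equiv1$ otherwise. This is a contradiction.
\end{proof}

\begin{corollary}\label{Iwahori arcs}
Write $V(Y)=H^*(\bI,\cO(Y))$. In polynomial degree less than $p^2$, the algebra $V(\fu)$ is freely generated by the $c_{i,n}$ and $\xi_{i,n}$ with $n\ge1$. In the same range, $V(\fu_l)=V(\fu)/(c_{r,1},\xi_{r,1})$ for every short $\alpha_l$.
\end{corollary}
\begin{proof}
The derived induction of $\cO(\fu)$ to $JG$ is $\cO(J\fg)/(c_{1,0},\dots,c_{r,0})$, by the computation of the coherent cohomology of the Springer resolution~\cite{AJ}. The first claim follows, using the Koszul complex.

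Let $x_i$ be the $\alpha_i$-coordinate on $\fu$. By its degree and weight, $c_{r,1}$ is a nonzero multiple of $c=\prod x_i^{n_i}$. A chain from $l'$ to $l$ filters $\cO(\fu)/c$, with graded pieces $x^{\beta_{s-1}}\cO(\fu_{i_s})$. By Demazure vanishing only the first and last pieces have cohomology. We get a long exact sequence
\[
\cdots\to V(\fu_l)\xrightarrow{\ y\ }V(\fu)/c\to V(\fu_{l'})\to\cdots,\qquad y=\eta_l\,c/x_l\in V^1(\fu).
\]
The class $y$ is nonzero: differentiating it in the direction $x$ and evaluating at $x$ gives $c(x)$, whereas a coboundary gives zero. For degree reasons $y$ is then a multiple of $\xi_{r,1}$. We now induct on the polynomial degree, for all short simple roots at once. The inductive hypothesis makes multiplication by $y$ injective, so the sequence is short exact, and the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Lie theorem}.}
Let $\mathfrak a$ be $v^e\fu$ or $v^e\fu_l$, with $\alpha_l$ short. Put $\varepsilon_i=1$ if $i=r$ and we are in the second case, and $\varepsilon_i=0$ otherwise. The de Rham complex of $\bI^+$ is a commutative dg Hopf algebra. The Chevalley--Eilenberg complex $C$ of $\fu/\mathfrak a$, viewed as a complex of left-invariant forms, is a comodule algebra over it. For a graded dg comodule $Y$, let $\mathsf B(Y)$ be the weight zero part of the cobar complex. Put $A=\mathsf B(\bF)$ and $B=\mathsf B(C)$.

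The natural map $\mathsf B(Y)\otimes^L_A\bF\to Y^T$ is a quasi-isomorphism for $Y=\bF$. If $Y$ is a character of weight outside $pQ$, both sides are acyclic, because de Rham cohomology has weights in $pQ$ by the Cartier isomorphism. The comodule $C$ is filtered by complexes of characters. By~\eqref{bound}, none of its weights lies in $pQ\setminus\{0\}$. We deduce an Eilenberg--Moore spectral sequence
\begin{equation}\label{EM}
\operatorname{Tor}^{H^*(A)}(H^*(B),\bF)\Rightarrow H^*(\fu/\mathfrak a,\bF)^T .
\end{equation}
It is multiplicative, since $A$ and $B$ come from cosimplicial commutative dg algebras.

Filter $A$ and $B$ by the degree of forms. Without its differential, the de Rham complex is the algebra of functions on $\bI^+\ltimes\fu[1]$, and $C$ is coinduced from $\bI^+\ltimes\mathfrak a[1]$. So the $E_1$-pages are $V(\fu)$ and $V(\mathfrak a)$, with $V_n^m$ in total degree $2n+m$. The differential $d_b$ raises $n$ by $b$ and lowers $m$ by $2b-1$. Up to sign, $d_1$ sends a $1$-cocycle to its derivative in the direction $x$, evaluated at $x$. (This can be checked on the integral forms of our cocycles, where it is part of Getzler's model~\cite{Getzler}.) Hence $d_1\xi_{i,n}=\pm n\,c_{i,n}$.

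The Lie algebra $\fu/\mathfrak a$ has dimension at most $er(h+1)+1<p^2$. So in the degrees which matter for~\eqref{EM}, we can apply Corollary~\ref{Iwahori arcs} to $\fu$ and $v^{-e}\mathfrak a$. It shows that $V(\mathfrak a)$ is free on the $\xi_{i,n}$ with $n>em_i+\varepsilon_i$ and the $c_{i,n}$ with $n>e(m_i+1)+\varepsilon_i$, while the other $c_{i,n}$ vanish on $\mathfrak a$. Both $E_2$-pages are thus free on classes with $m\le1$, and both spectral sequences degenerate at $E_2$.

In particular $H^*(A)$ is free on the $c_{i,n}$ and $\xi_{i,n}$ with $p\mid n$. Let $\mathcal W$ be the set of pairs $(i,n)$ with $em_i+\varepsilon_i<n\le e(m_i+1)+\varepsilon_i$. Since $p>em_i+\varepsilon_i$, we obtain
\[
H^*(B)=H^*(A)/\bigl(c_{i,n}:(i,n)\in\mathcal W,\ p\mid n\bigr)\otimes\wedge\bigl(\xi_{i,n}:(i,n)\in\mathcal W,\ p\nmid n\bigr).
\]
The left-hand side of~\eqref{EM} is therefore exterior, with one generator of degree $2m_i+1$ for each $(i,n)\in\mathcal W$. The generators lie in $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$, so they survive. As they have odd degree, their lifts generate an exterior algebra. \qed

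\section{Filtrations.}\label{filtrations}
\subsection{A cochain model.}
Let $\cO_0=W(k)$, and let $z_i:\Gamma\to k$ be the homomorphism given by the $\alpha_i$-coordinate, for $0\le i\le r$. Put $\tilde\Gamma=\Gamma\times_{k^{r+1}}\cO_0^{r+1}$. This is a $T(k)$-equivariant central extension of $\Gamma$ by $(p\cO_0)^{r+1}$. Let $g_i(x)$ denote the element $x$ of the $i$-th factor, and put
\[
\zeta_{i,j}=\sum\nolimits_{\lambda\in k^\times}[\lambda]^{-p^j}\bigl(g_i(p[\lambda])-1\bigr).
\]
These elements form a central regular sequence in $\cO_0[[\tilde\Gamma]]$, with quotient $\cO_0[[\Gamma]]$.

Let $\cC_0$ be the algebra of normalized continuous cochains of $\tilde\Gamma$, with central variables $b_{i,j}$ of degree two and weight $-p^j\bar\alpha_i$ adjoined. Its differential is $d+\sum b_{i,j}\iota_{i,j}$, where the derivation $\iota_{i,j}$ evaluates $1$-cochains at $\zeta_{i,j}$. Put $\cC=\cC_0/p$, and define $\cC(Y)$ similarly for a $k[\Gamma]$-module $Y$.

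This is Shamash's construction~\cite[\S7]{Eisenbud}, applied to the bar resolution and the homotopies given by shuffling with the $\zeta_{i,j}$. It follows that $\cC_0$ computes $H^*(\Gamma,\cO_0)$. Likewise, for any set $S$ of indices, $\cC/(b_{i,j}:(i,j)\in S)$ computes the Ext-algebra of $k[[\tilde\Gamma]]/(\zeta_{i,j}:(i,j)\notin S)$. The class $b_{i,j}$ is inflated along $z_i$. So it is torsion in $H^2(\Gamma,\cO_0)$, and it vanishes on $\ker z_i$. We write $\eta_{i,j}\in\cC^1$ for the cocycle $z_i^{p^j}$.

\subsection{The spectral sequence.}
\begin{pp}\label{May}
For any indices $(l_j)_{j\in\bZ/f}$, there is a multiplicative $T(k)$-equivariant spectral sequence
\[
E_1=\bigotimes\nolimits_jH^*(\bar\fg_{l_j},k)^{(j)}\Rightarrow H^*\bigl(\cC/(b_{l_j,j})_j\bigr),
\]
in which $\eta_{i,j}$ is detected by the class $\eta_i$ of the $j$-th factor.
\end{pp}
\begin{proof}
It suffices to filter $\mathbf A=k[[\tilde\Gamma]]/(\zeta_{i,j}:i\ne l_j)$ so that $\gr\mathbf A$ is the enveloping algebra of $\bigoplus_j\bar\fg_{l_j}^{(j)}$.

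\emph{Degrees.} Let $\ell_j$ be the linear form on the affine root lattice with $\ell_j(\alpha_i)=1$ for $i=l_{j+1}$, and $\ell_j(\alpha_i)=p-1$ otherwise. Our hypothesis on $p$ gives
\[
p\le\ell_j(e\delta)\le e(h-1)(p-1)+e<(p-1)^2 .
\]
The form $p\ell_{j-1}-\ell_j$ is positive on $\alpha_{l_j}$, and at least $(p-1)^2$ on the other simple roots. Hence, for a positive root $a$,
\begin{equation}\label{key}
p\ell_{j-1}(a)>\ell_j(a+e\delta)\ \text{ if }a\ne\alpha_{l_j},\qquad p\ell_{j-1}(a)<\ell_j(a+e\delta)\ \text{ if }a=\alpha_{l_j}.
\end{equation}
For $\nu$ in the positive cone, put $w_j(\nu)=\max p^n\ell_{j-n}(\nu-ne\delta)$, over those $n\ge0$ for which $\nu-ne\delta$ lies in the cone. From $p\ell_{j-1}>\ell_j$ we get, for nonzero $\nu$,
\begin{equation}\label{weights}
w_j(\nu+\nu')\ge w_j(\nu)+w_j(\nu'),\qquad w_j(\nu+e\delta)\ge pw_{j-1}(\nu)>w_j(\nu).
\end{equation}
Call a pair $(a,j)$ \emph{small} if $a$ is a root of $\bar\fg_{l_j}$. By~\eqref{key}, we have $w_j(a)=\ell_j(a)$ in this case, and $w_j(a)=pw_{j-1}(a-e\delta)>\ell_j(a)$ otherwise.

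\emph{The filtration.} Write elements of $\Gamma$ as
\[
\prod\nolimits_{\alpha<0}u_\alpha(X_\alpha)\prod\nolimits_{i=1}^r\alpha_i^\vee(1+X_i)\prod\nolimits_{\alpha>0}u_\alpha(X_\alpha),
\]
and expand each coordinate in the form $\sum_n[z]\varpi^n$. The digits are functions $z_a:\Gamma\to k$, indexed by the positive affine roots with multiplicity. The monomials in the $z_{a,j}:=z_a^{p^j}$ with exponents less than $p$ form a basis of the continuous functions on $\Gamma$. We filter by setting $\deg z_{a,j}=w_j(a)$. The relation $z_{a,j}^p=z_{a,j+1}$ lowers the degree, so the associated graded algebra is $k[z_{a,j}]/(z_{a,j}^p)$.

We claim that the coproduct respects this filtration. Consider formal polynomials $\phi$, without constant term, in two sets of variables $z_{a,j}$. Let $\sigma$ be the semilinear shift $j\mapsto j+1$, which induces Frobenius on functions. Call $[\phi]\varpi^n$ an \emph{admissible term} of weight $\nu=\alpha+n\delta$ if $\deg\sigma^j\phi\le w_j(\nu)$ for all $j$. By~\eqref{weights}, a product of admissible terms is admissible, and so is the product of one with a constant $[\lambda]\varpi^m$. Sums are governed by the formula
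\[
[\phi]+[\psi]=[\phi+\psi]+\sum\nolimits_{n\ge1}p^n[S_n(\sigma^{-n}\phi,\sigma^{-n}\psi)],
\]
with $S_n$ homogeneous of degree $p^n$. By~\eqref{weights}, the carries in this formula are again sums of admissible terms. The coordinates of a product in $\Gamma$ are convergent $T$-homogeneous power series in the coordinates of the factors. So their digits are admissible, which proves the claim.

\emph{The associated graded.} It follows that $\gr k[[\Gamma]]$ is the restricted enveloping algebra of a graded restricted Lie algebra, with basis $\partial_{a,j}$ dual to the $z_{a,j}$. The bracket is read off from the bilinear terms of top degree in the coproduct. A carry only contains monomials with at least $p$ factors, so these bilinear terms are among those for $G(k[[v]])$. Thus $[\partial_{a,j},\partial_{a',j'}]=0$ for $j\ne j'$. The bracket for $j=j'$ is that of $\fu$ if $w_j(a+a')=w_j(a)+w_j(a')$, and zero otherwise. So the $\partial_{a,j}$ with $(a,j)$ small span a copy of $\bigoplus_j\bar\fg_{l_j}^{(j)}$.

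The power $\partial_{a,j-1}^p$ can be computed in a root subgroup, or in a coordinate subgroup of the torus. The first carry in a sum of $p$ terms contains their product with coefficient $-(p-1)!$. Hence, if $a\ne\alpha_{l_j}$, then $\partial_{a,j-1}^p$ is a nonzero multiple of $\partial_{a+e\delta,j}$ plus a combination of the $\partial_{a',j'}$ with $a'\in a+e\delta+\bZ_{>0}\delta$. If $a=\alpha_{l_j}$, it is zero by~\eqref{key}.

Now pass to $\tilde\Gamma$. It has extra digits $z'_{i,n}$ for $n\ge1$, and we give $(z'_{i,n})^{p^j}$ the degree $p^n\ell_{j-n}(\alpha_i)$. This adds central basis elements $\partial'_{i,n,j}$ and leaves the brackets unchanged. We have $(\partial'_{i,n,j-1})^p=\partial'_{i,n+1,j}$, and $\partial_{\alpha_i,j-1}^p$ acquires the summand $\partial'_{i,1,j}$. The symbols of the $\zeta_{i,j}$ are the elements $-\partial'_{i,1,j}$. They form a regular sequence, so $\gr\mathbf A$ is the quotient by those with $i\ne l_j$. In this quotient $\partial^p_{\alpha_{l_j},j-1}=\partial'_{l_j,1,j}$.

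By induction on the degree, $\gr\mathbf A$ is generated by the small $\partial_{a,j}$. The restricted Lie algebra of $\gr\mathbf A$ has one basis element of degree $p^n\ell_j(a)$ for each small $(a,j)$ and each $n\ge0$. So the surjection from the enveloping algebra of $\bigoplus_j\bar\fg_{l_j}^{(j)}$ preserves Hilbert series, and is an isomorphism.
\end{proof}

\section{Iwahori cohomology.}\label{Iwahori}
For $\beta=\sum a_i\alpha_i$ write $b_j^\beta=\prod_ib_{i,j}^{a_i}$. The elements $c_j:=b_j^\delta$ are $T(k)$-invariant, of degree $2h$. We will study the dg algebra
\[
\cK:=\bigl(\cC/(c_j)_j\bigr)^{T(k)},
\]
which is an iterated cone on the complex $\cC^{T(k)}$ computing $H^*(I,k)$. It lifts to $\cO_0$, where the $c_j$ become coboundaries after inverting $p$. Since they are central, they then act null-homotopically on each cone. So~\eqref{rational} gives
\begin{equation}\label{lower}
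\dim H^*(\cK)\ge2^{N+f}.
\end{equation}

Fix a chain, and put $\Lambda=\Lambda_k(\Phi)^{\otimes d}$. The ideals $(b_j^{\beta_s})$ filter $\cK$, with graded pieces
\[
X_{\bs}=\Bigl(\prod\nolimits_jb_j^{\beta_{s_j-1}}\cdot\cC/(b_{i_{s_j},j})_j\Bigr)^{T(k)},\qquad\bs=(s_j)\in\{1,\dots,h\}^{\bZ/f}.
\]
We call $\bs$ a \emph{corner} if every $s_j$ is $1$ or $h$. If $p=e(h-1)+2$, let $n(\bs)$ be the number of integers $0<s<h$ such that $s_j\in\{s,s+1\}$ for all $j$. Otherwise put $n(\bs)=0$.

\begin{lemma}\label{pieces}
The $E_1$-page for $X_{\bs}$ given by Proposition~\ref{May} is the direct sum of a main term and $n(\bs)$ terms of dimension $2^N$. The main term is zero unless $\bs$ is a corner. In that case it is free of rank one over $\Lambda$, generated by $\prod_{s_j=h}\eta_{i_h,j}\,b_j^{\beta_{h-1}}$.
\end{lemma}
\begin{proof}
A cochain of the $E_1$-page has weight $-\sum p^j\lambda_j\in(q-1)Q$, where $\lambda_j$ lies in $\Pi+\bar\beta_{s_j-1}$ or in $\Pi+\bar\beta_{s_j}$. The main term is the part where all $\lambda_j$ vanish. It is described by Theorem~\ref{Lie theorem} and Lemma~\ref{Lie Demazure}.

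For the other terms, write $\lambda_j=p\mu_{j+1}-\mu_j$ as in~\eqref{digits}. Choose $j$ and a short root $\gamma$ maximizing $m=\langle\mu_{j+1},\gamma^\vee\rangle$. Then $m\ge2$, and by~\eqref{bound}
\[
2(p-1)\le(p-1)m\le\langle\lambda_j,\gamma^\vee\rangle\le2e(h-1)+2\le2(p-1).
\]
So equality holds throughout. Thus $p=e(h-1)+2$, the root $\gamma$ is $\bar\beta_{s_j-1}$ or $\bar\beta_{s_j}$, and $\langle\mu_j,\gamma^\vee\rangle=m$. Repeating the argument, we get the same conclusions for all $j$. Hence $\gamma=\bar\beta_s$ for one of the integers $s$ counted by $n(\bs)$.

Moreover, each $\langle\lambda_j,\gamma^\vee\rangle$ is as large as possible. So the $j$-th factor of the cochain is $b_j^{\beta_{s_j-1}}\omega\wedge\phi$. Here $\omega$ is the top form on the root spaces which are positive on $\gamma^\vee$. The cochain $\phi$ belongs to $\bar{\mathfrak m}$, the analogue of $\bar\fg$ for the centralizer $M$ of $\gamma^\vee$. Such cochains form a copy of the cochain complex of $\bar{\mathfrak m}$. By~\eqref{Coxeter} and~\eqref{signs}, $b_j^{\beta_{s_j-1}}\omega$ contributes $(p-1)\gamma$ to $\lambda_j$. The root lattice of $M$ is saturated in $Q$, so the same inequalities for $M$, now without the summand $2$, force each $\phi$ to have weight zero. The resulting term is $(H^*(\bar{\mathfrak m},k)^T)^{\otimes f}$. It has dimension $2^N$, by Theorem~\ref{Lie theorem} for the simple factors of $M$.
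\end{proof}

The extra terms cancel in pairs, as we now show. Fix $s_j$ for all $j\ne0$, and let $\mathcal D$ be the corresponding subquotient of $\cC$, with no operation performed on the variables $b_{i,0}$. Put
\[
A_s=H^*(b_0^{\beta_s}\mathcal D)^{T(k)},\qquad\phi_s=b_{i_s,0}:A_s\to A_{s-1}.
\]
Define the \emph{defect} of a linear map to be $\dim\ker+\dim\operatorname{coker}$. Then $\phi_{s_0}$ has defect $\dim H^*(X_{\bs})$, and $\phi_1\cdots\phi_h$ has defect $\dim H^*(\mathcal D/c_0)^{T(k)}$.

\begin{lemma}\label{cancel}
Suppose that $p=e(h-1)+2$, that $0<s<h$, and that $s_j\in\{s,s+1\}$ for all $j\ne0$. Define $\Gamma^\pm$ using $\gamma=\bar\beta_s$. Then $A_s=O_s\oplus A_s'$, where $\dim O_s=2^N$, $\phi_s(O_s)=0$ and $\operatorname{im}\phi_{s+1}\subset A_s'$. Moreover, $O_s$ consists of corestrictions from $\Gamma^+$.
\end{lemma}
\begin{proof}
Let $Y^\pm$ be the algebra of functions on $\Gamma/\Gamma^\pm$. Corestriction and restriction are induced by the maps $Y^+\to k\to Y^-$. By~\eqref{signs}, $z_{i_s}$ vanishes on $\Gamma^+$ and $z_{i_{s+1}}$ vanishes on $\Gamma^-$. So $b_{i_s,j}$ is a coboundary in the algebra $\cC(Y^+)$, and acts null-homotopically on all our cones with coefficients in $Y^+$. The same holds for $b_{i_{s+1},j}$ and $Y^-$. In particular $\phi_s\circ\cores=0$ and $\res\circ\,\phi_{s+1}=0$. It is therefore enough to prove that $\res\circ\cores:A_s(Y^+)\to A_s(Y^-)$ has rank at least $2^N$.

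The complex computing $A_s$ is the iterated cone of a cube, one of whose vertices is $E=(\prod_jb_j^{\beta_s}\cC)^{T(k)}$. This vertex is a source in the directions with $s_j=s$, and a target in the others. Let $E^+$ and $E^-$ be the iterated cones through $E$ in these two sets of directions. Up to shifts, the composite $E^+\to E\to E^-$ factors through the full cone. By the null-homotopies above, $E^+(Y^+)\to E(Y^+)$ is surjective on cohomology, and $E(Y^-)\to E^-(Y^-)$ is injective on cohomology.

So our rank is at least that of $\res\circ\cores$ for $E$. Since $\mathsf U^2$ factors through this map, that rank is at least the dimension of the ordinary part of $H^*(E)$. As $e(h-1)=p-2$, Lemma~\ref{ordinary} identifies this ordinary part with $H^*(I\cap M,k)$. We conclude by~\eqref{rational}.
\end{proof}

Let $l=i_1$, and put $y_j=\eta_{l,j}\,c_j/b_{l,j}\in H^{2h-1}(I,k)$.

\begin{pp}\label{cone}
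We have $\dim H^*(\cK)=2^{N+f}$. There is a surjection of graded algebras $\pi:H^*(\cK)\to\Lambda$ such that $x\prod_jy_j\ne0$ whenever $\pi(x)\ne0$.
\end{pp}
\begin{proof}
Put $O_s=0$ and $A_s'=A_s$ when Lemma~\ref{cancel} does not apply. The induced maps $\phi_s':A_s'\to A_{s-1}'$ have the same composite as the $\phi_s$. By Lemmas~\ref{pieces} and~\ref{cancel}, $\phi'_{s_0}$ has defect at most $2^N$ if $\bs$ is a corner, and is bijective otherwise. Defect is subadditive, so summing over all choices of $\mathcal D$ gives $\dim H^*(\cK)\le2^{N+f}$. By~\eqref{lower}, every inequality used here is an equality. In particular the spectral sequences of the corners degenerate. This applies to every chain.

Let $X=X_{(1,\dots,1)}$, a quotient algebra of $\cK$. Its cohomology is that of a group, a central extension of $\Gamma$ by $p\cO_0$, with $T(k)$-invariants taken. So it is graded-commutative, and lifting generators of the main term defines a map $\Lambda\to H^*(X)$.

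The last piece $X'$ for the reversed chain is an ideal of $\cK$. It is a module over $X$, and contains $y=\prod_jy_j$. By Lemma~\ref{pieces}, the product of $y$ with the top class of $\Lambda$ is nonzero in $H^*(X')$. Its degree is $d\dim\fg+f(2h-1)$. The other pieces have cohomology in degrees at least two less, so this product is also nonzero in $H^*(\cK)$.

It now suffices to find an ideal $\mathcal E\subset H^*(X)$ such that $\mathcal Ey=0$ and
\[
H^*(X)=\Lambda\oplus\mathcal E=\operatorname{im}H^*(\cK)+\mathcal E .
\]
Indeed, we then let $\pi$ be the projection to $\Lambda$, and use that every nonzero element of $\Lambda$ divides the top class.

Take $s_j=1$ for all $j\ne0$. By the equalities above, $H^*(\cK)$ surjects onto $H^*(\mathcal D/c_0)^{T(k)}$. The defects of $\phi_1'$ and $\phi_2'\cdots\phi_h'$ add up to that of their composite, so $\ker(\phi_1\cdots\phi_h)$ surjects onto $\ker\phi_1'$. The image of $H^*(\cK)$ is therefore the preimage of $\ker\phi_1'$ under the boundary map
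\[
\partial:H^*(X)\twoheadrightarrow\ker\phi_1=O_1\oplus\ker\phi'_1 .
\]
If $p>e(h-1)+2$, we take $\mathcal E=0$. Otherwise, let $\mathcal E$ be the image of corestriction from the group $\Gamma^+$ attached to $\bar\alpha_l$. It is an ideal, and it is killed by the $\eta_{l,j}$, which vanish on $\Gamma^+$. Thus $\mathcal Ey=0$, and so $\Lambda\cap\mathcal E=0$. Since $\phi_1$ vanishes on $A_1(Y^+)$, we have $\partial(\mathcal E)\supset O_1$. This gives the second equality, and also $\dim\mathcal E\ge2^N$. The first equality follows, because $\dim H^*(X)=2^{N+1}$.
\end{proof}

\begin{thm}\label{simple}
Theorem~\ref{main} holds when $G$ is simple and adjoint.
\end{thm}
\begin{proof}
Let $a$ be the dimension of the span of the $c_j$ in $H^{2h}(I,k)$. Choose a basis $c_1',\dots,c_f'$ of the span of the polynomials $c_j$, such that the last $f-a$ elements are coboundaries. Put $\cK'=(\cC/(c_1',\dots,c_a'))^{T(k)}$. The cones on the last $f-a$ elements split, so $\dim H^*(\cK')=2^{N+a}$.

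The map $H^*(I,k)\to H^*(\cK)$ is bijective below degree $2h-1$. In degree $2h-1$ its cokernel has dimension $f-a$. So we can choose $N-(f-a)$ classes in $H^*(I,k)$ whose images under $\pi$ are part of a system of generators of $\Lambda$, omitting only generators of degree $2h-1$. Together with the $y_j$, they define a map from an exterior algebra $\Lambda'$ on $N+a$ generators to $H^*(I,k)$. By Proposition~\ref{cone}, the socle of $\Lambda'$ survives in $H^*(\cK)$, hence in $H^*(\cK')$. Thus $\Lambda'\to H^*(\cK')$ is injective, and so bijective.

In particular $H^*(I,k)\to H^*(\cK')$ is onto. The long exact sequence shows that $c'_a$ is a nonzerodivisor on the cohomology of the previous cone, which is therefore $\Lambda'[c_a']$. Continuing in this way, we obtain
\[
H^*(I,k)=\Lambda'[c_1',\dots,c_a']\cong\Lambda\otimes\bigl(k[c]\otimes\wedge(y)\bigr)^{\otimes a},\qquad\deg c=2h,\quad\deg y=2h-1 .
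\]

By Quillen's theorem~\cite{Quillen}, the Krull dimension $a$ is the largest rank of an elementary abelian $p$-subgroup of $I$. We have $\tau\ge(p-1)/e>h-1$, and $\mu_{p^2}\not\subset K(\mu_p)$ because $e<p$. Serre's bound~\cite[Theorem~6]{Serre} then says that a finite $p$-subgroup of $G(K)$ has order at most $p^n$, where $n$ is the number of degrees $m_i+1$ divisible by $\tau$. So $a\le1$, and $a=0$ unless $\tau=h$.

Suppose that $\tau=h$. Every element of order $h$ in $\bF_p^\times$ is an eigenvalue of a Coxeter element on $X_*(T)\otimes\bF_p$. An eigenvector gives an element of order $p$ in the simply connected cover, whose conjugacy class is defined over $K$. This class has a $K$-point~\cite[Theorem~1.7]{Steinberg}. The point lies in a parahoric subgroup, so it is conjugate into $\Gamma$. Hence $a=1$.

Finally, let $P\supset I$ be parahoric. Its index is prime to $p$, so restriction is injective. If $a=0$, it is bijective by~\eqref{rational}. If $a=1$, Mackey's formula writes $\res\circ\cores$ as the identity plus a sum of operators, each of which factors through corestriction from some $I\cap wIw^{-1}\ne I$. Some $z_i$ vanishes on the pro-$p$ part of this subgroup, and hence so do all the $c_j$. The image of each such operator is thus killed by the nonzerodivisor $c$. So these operators vanish, and restriction is surjective.
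\end{proof}

\section{Reductive groups.}\label{reductive}
\subsection{Proof of Theorem~\ref{main}.}
Let $G$ be as in the theorem. Since $p>h$, the isogeny $G\to G^{\ad}\times G/G^{\mathrm{der}}$ has degree prime to $p$. It identifies $\Gamma$ with $Z_1\times\Gamma^{\ad}$, as in~\cite[\S5]{DLH}. We claim that $T(k)$ and $T^{\ad}(k)$ have the same invariants in $H^*(\Gamma^{\ad},k)$. Granting this, $H^*(I,k)=H^*(Z_1,k)\otimes H^*(I^{\ad},k)$, and we conclude by Theorem~\ref{simple} and the K\"unneth formula. The statement about $P$ follows by inflation along the same isogeny.

In case (a) the claim holds because $T(k)\to T^{\ad}(k)$ is surjective. In case (b) we may assume that $G$ is simple and simply connected. By~\cite[\S3]{DLH} and~\cite{Sorensen}, there is then an equivariant spectral sequence $\bigotimes_jH^*(\bar\fg,k)^{(j)}\Rightarrow H^*(\Gamma,k)$. Consider a $T(k)$-invariant weight $\sum p^j\lambda_j$ with $\lambda_j\in\Pi$. Write $\lambda_j=p\mu_{j+1}-\mu_j$ in the weight lattice, and let $\mu=\mu_{j+1}$ have maximal length. By~\eqref{Coxeter},
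\[
(p-1)|\mu|^2\le(\lambda_j,\mu)\le e\sum\nolimits_{(\alpha,\mu)>0}(\alpha,\mu)\le eh|\mu|^2 .
\]
So $\mu=0$ and all the $\lambda_j$ vanish, which proves the claim. \qed

\subsection{Proof of Theorem~\ref{optimal}.}
We now make no assumption on $p$.

(1) Suppose that restriction is surjective. Then the Iwahori--Hecke operator of each finite simple reflection acts on $H^*(I,k)$ by $q=0$. The operator $\mathsf U$ is the product of the operators along a reduced word for $t$. This word has length at least two, so it contains a finite reflection. Hence $\mathsf U=0$ on $H^*(I,k)$. But if $p-1$ divides $e(h-1)$, Lemma~\ref{ordinary} shows that $H^*(I,k)$ has a nonzero ordinary part.

(2) Let $b_j\in H^2(\Gamma,k)$ be the Bockstein of $z_0^{p^j}$. Then $x=\prod_jb_j^{p-1}$ is $T(k)$-invariant, so it belongs to $H^{2D}(I,k)$ with $D=f(p-1)$. We will show that $x$ is nonzero on a subgroup of the opposite Borel subgroup which is trivial modulo $\varpi$. The longest element of $W$ conjugates such a subgroup into $\ker z_0$, where $x$ vanishes. So $x$ cannot come from $G(\cO_K)$.

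By the assumptions on $\Phi$ and on the centre, there is a dominant cocharacter $\omega$ with $\langle\theta,\omega\rangle=1$. The $2h-4$ roots $\alpha$ with $\langle\alpha,\theta^\vee\rangle=1$ form pairs $\{\alpha,\theta-\alpha\}$, and $\omega$ kills exactly one root in each pair. Let $m\le h-1$ be minimal with $em\ge p-1$. Choose $m-1$ of these roots $\gamma_s$ which are killed by $\omega$. Writing $\fp=\varpi\cO_K$, put
\[
A=\omega(1+\fp)\times\prod\nolimits_sU_{-\gamma_s}(\fp),\qquad L=U_{-\theta}(\fp)\times\prod\nolimits_sU_{\gamma_s-\theta}(\fp).
\]
Let $S=\cO_K[\epsilon_1,\dots,\epsilon_{m-1}]/(\epsilon_1,\dots,\epsilon_{m-1})^2$. The commutator relations identify $A$ with $1+\fp S$, and $L$ with the $A$-module $\operatorname{Hom}_{\cO_K}(S,\fp)$. The coordinate on $U_{-\theta}$ becomes $\phi\mapsto\phi(1)$.

Let $\psi:\fp\to\cO_0$ be $\cO_0$-linear, with $\psi(\varpi)=1$ and $\psi(\varpi^i)=0$ for $2\le i\le e$. The pairing $\langle u,\phi\rangle=\psi(\phi(u))/p$ identifies $V=\fp S/p\fp S$ with the $k$-dual of $L/pL$. The function $\phi a\mapsto\psi(\phi(1))$ on $L\rtimes A$ lifts $z_0$. So, up to sign, $b_0$ is represented by $(\phi a,\phi'a')\mapsto\langle a-1,\phi'\rangle$.

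Consider the Hochschild--Serre spectral sequence
\[
E_2^{s,n}=H^s\bigl(A,\wedge^n\textstyle\bigoplus_jV^{(j)}\bigr).
\]
The class $x$ is represented by $\prod_j\kappa_j^{p-1}\in E_2^{D,D}$, where $\kappa_j$ is the $j$-th twist of the cocycle $a\mapsto a-1$.

We first show that this product is nonzero in $E_2$. Choose an $S$-module quotient $\bar V$ of $V$ of dimension $p-1$. Let $u_1,\dots,u_{p-1}\in\fp S$ lift a basis adapted to a composition series of $\bar V$. The group $A$ acts trivially on $\det\bar V$, so our product maps to a class in $H^D(A,k)$. Evaluate it on the torus cycle spanned by the $D$ commuting elements $1+[\lambda]u_i$, where $\lambda$ runs through an $\bF_p$-basis of $k$. The result is a signed sum of products of $f$ determinants. Since $A$ acts by unipotent triangular matrices, a product vanishes unless each determinant uses each index $i$ once, and then only leading terms matter. The value is therefore
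\[
\pm((p-1)!)^f\det(\lambda^{p^j})^{p-1}\ne0 .
\]

There remains to check that no differential hits this class. The group $\omega(k^\times)$ centralizes $A$, scales $L$, and fixes $x$. Its invariants lie in the rows $n=\sum n_j$ with $0\le n_j\le em$ and $\sum p^jn_j\equiv0\pmod{q-1}$. If $f=1$, these rows are multiples of $D$. If $e\le2p-2$, then $em\le2p-2$ by the minimality of $m$. In that case~\eqref{digits} forces the $n_j$ to be all equal to $0$, to $p-1$, or to $2p-2$, so again $D$ divides $n$. A differential from a row $n\ge2D$ to $E^{D,D}$ would start in a negative column. Hence $x$ is nonzero on $L\rtimes A$. \qed

\end{document}
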